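\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\GF}{\operatorname{GF}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A chain theorem for prime graphs without exposed separations\\ with respect to vertex-minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee and Oum proved a chain theorem with respect to vertex-minors for sequentially $3$-rank-connected graphs with at least $13$ vertices. They asked whether the stronger chain theorem of Oxley, Semple, and Whittle (2012) for $3$-connected matroids has an analog for vertex-minors. We show that it does: every prime graph $G$ with at least $6$ vertices has a prime vertex-minor on $|V(G)|-1$ vertices in which every separation of cut-rank at most $2$ is equivalent to one induced by $G$. As a consequence, the number $13$ in the theorem of Lee and Oum can be replaced with $6$, which is best possible.
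\end{abstract}

\section{Introduction}\label{sec:intro}
A chain theorem says that a well-connected object can be made smaller by one elementary operation without losing its connectivity. The prototype is the wheel theorem of Tutte~\cite{Tutte1961}. We prove a chain theorem for vertex-minors that controls all partitions of cut-rank at most $2$.

All graphs are finite and simple. \emph{Local complementation} at a vertex $v$ of $G$ complements the subgraph induced on the neighbors of $v$; the result is denoted by $G*v$. The \emph{vertex-minors} of $G$ are the graphs obtained by local complementations and vertex deletions. The \emph{cut-rank} $\rho_G(X)$ of $X\subseteq V(G)$ is the rank over $\GF(2)$ of the $X\times(V(G)-X)$ submatrix of the adjacency matrix. We call $G$ \emph{prime} if $\rho_G(X)\ge2$ whenever both $X$ and $V(G)-X$ have at least two elements.

\begin{theorem}[Bouchet~\cite{Bouchet1987}]\label{thm:bouchet}
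If $G$ is a prime graph with at least $6$ vertices, then $G$ has a prime vertex-minor on $|V(G)|-1$ vertices.
\end{theorem}

Allys~\cite{Allys1994} and Kim and Oum~\cite{KO} strengthened this by finding vertices that can be removed in two ways while keeping the graph prime. Oum~\cite{Oum2020} proved a chain theorem for higher rank-connectivity, which is among the tools used to determine the obstructions for rank-width at most two~\cite{Oum2026}.

Let us call a set $X$ \emph{thin} in $G$ if $\rho_G(X)\le2$. A \emph{separation} of $G$ is a partition $(X,Y)$ of $V(G)$ into two thin, possibly empty, sets, called its \emph{sides}. A set is \emph{sequential} if it has an ordering in which every initial segment is thin. A prime graph is \emph{sequentially $3$-rank-connected} if each of its separations has a sequential side.

\begin{theorem}[Lee and Oum~\cite{LO}]\label{thm:LO}
If $G$ is a sequentially $3$-rank-connected graph with at least $13$ vertices, then $G$ has a sequentially $3$-rank-connected vertex-minor on $|V(G)|-1$ vertices.
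\end{theorem}

This is modeled on a theorem of Geelen and Whittle~\cite{GW2001} for sequentially $4$-connected matroids. That theorem was extended to all $3$-connected matroids as follows, and the extension was used in the work on inequivalent representations over prime fields~\cite{GW2013}.

\begin{theorem}[Oxley, Semple, and Whittle~\cite{OSW2012}]\label{thm:OSW}
Let $M$ be a $3$-connected matroid other than a wheel or a whirl. Then $M$ has an element $e$ such that $M\setminus e$ or $M/e$ is $3$-connected and each of its $3$-separations is equivalent to one induced by $M$.
\end{theorem}

Lee and Oum~\cite[Section~1]{LO} asked for a vertex-minor analog of Theorem~\ref{thm:OSW}. To state it, we say that two separations of a graph are \emph{equivalent} if one can be turned into the other by moving one vertex at a time between the sides, so that every intermediate partition is a separation. (In~\cite{OSW2012} equivalence is phrased in terms of full closures. For separations with no sequential side, a move does not change the full closures, so using moves can only make the theorem below stronger.)

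Let $H$ be a vertex-minor of $G$ with $V(H)=V(G)-\{v\}$. A separation $(X,Y)$ of $H$ is \emph{induced} by $G$ if $(X\cup\{v\},Y)$ or $(X,Y\cup\{v\})$ is a separation of $G$. It is \emph{exposed} if it is not equivalent in $H$ to an induced separation. Our main theorem answers the question.

\begin{theorem}\label{thm:main}
If $G$ is a prime graph with at least $6$ vertices, then $G$ has a prime vertex-minor on $|V(G)|-1$ vertices with no exposed separation.
\end{theorem}

It yields the optimal form of Theorem~\ref{thm:LO}.

\begin{theorem}\label{thm:seq}
If $G$ is a sequentially $3$-rank-connected graph with at least $6$ vertices, then $G$ has a sequentially $3$-rank-connected vertex-minor on $|V(G)|-1$ vertices.
\end{theorem}

The number $6$ cannot be lowered in either theorem, because the cycle of length $5$ is sequentially $3$-rank-connected and no graph on $4$ vertices is prime.

We can also prescribe where the removed vertex lies. A vertex $v$ is \emph{removable} if some vertex-minor of $G$ on $V(G)-\{v\}$ is prime and has no exposed separation. A set $U$ is \emph{fully closed} if $\rho_G(U\cup\{u\})>\rho_G(U)$ for every vertex $u\notin U$. Theorem~\ref{thm:main} is the case $U=V(G)$ of the following.

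\begin{theorem}\label{thm:local}
Let $G$ be a prime graph with at least $6$ vertices. Then every fully closed thin set $U$ with $|U|\ge4$ contains a removable vertex.
\end{theorem}

Here is an outline of the proof, which does not use Theorem~\ref{thm:LO}. We work in a minimal thin set $Z$ with at least four elements. Looking in such a set, and treating thin $3$-element sets separately, follows the plan of Oxley, Semple, and Whittle~\cite{OSW2008,OSW2011,OSW2012}. There are three ways to remove a vertex, and we compare the separations exposed by different ways. This produces three disjoint thin sets $A$, $B$, $C$ such that $A\cup B$ and $A\cup C$ are sides of exposed separations; we call this a \emph{fork}. We then use the orthogonality relations of Bouchet's isotropic systems~\cite{Bouchet1987iso,Bouchet1988}, which carry more information than submodularity, to find a removable vertex near the fork.

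Section~\ref{sec:prelim} reviews isotropic systems, and Section~\ref{sec:exposed} develops exposed separations and forks. In Section~\ref{sec:minimal} we choose $Z$. Section~\ref{sec:triples} treats the case that $Z$ contains a thin $3$-element set, and Section~\ref{sec:notriples} treats the case that it does not. Section~\ref{sec:complete} deduces the theorems.

\section{Preliminaries}\label{sec:prelim}
We write $V=V(G)$ and $\rho=\rho_G$, and we abbreviate $X\cup\{v\}$ and $X-\{v\}$ to $X+v$ and $X-v$. A \emph{pair} is a $2$-element set, and a \emph{triple} is a thin $3$-element set. Every set with at most two elements is thin.

\paragraph{Cut-rank}
The cut-rank function is symmetric and submodular; see~\cite{Oum2005}. We refer to the following lemma as \emph{uncrossing}.

\begin{lemma}\label{lem:uncross}
Let $X$ and $Y$ be thin sets in a prime graph $G$. If $|X\cap Y|\ge2$, then $X\cup Y$ is thin. If $|V-(X\cup Y)|\ge2$, then $X\cap Y$ is thin.
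\end{lemma}
\begin{proof}
Let $|X\cap Y|\ge2$. If $|V-(X\cap Y)|\le1$, then $X\cup Y$ is clearly thin. Otherwise $\rho(X\cap Y)\ge2$, and we apply submodularity. The second statement follows by taking complements.
\end{proof}

For a vertex $v$ with a neighbor $u$, let $G/v=G*u*v*u\setminus v$. Let $A_G$ be the adjacency matrix of $G$.

\begin{lemma}[Oum~{\cite[Proposition 4.3]{Oum2005}}]\label{lem:matrix}
Let $v$ be a non-isolated vertex and $(X,Y)$ be a partition of $V-v$. The matrix
\[
\begin{pmatrix}\varepsilon&A_G[\{v\},Y]\\ A_G[X,\{v\}]&A_G[X,Y]\end{pmatrix}
\]
has rank $\rho_{G*v\setminus v}(X)+1$ if $\varepsilon=1$, and rank $\rho_{G/v}(X)+1$ if $\varepsilon=0$.
\end{lemma}

\paragraph{Isotropic systems}
The material in this paragraph is due to Bouchet~\cite{Bouchet1987iso,Bouchet1988} and Allys~\cite{Allys1994}; see also~\cite[Section~3]{KO}. We include the short proofs.

Let $K=\{0,\alpha,\beta,\gamma\}$ be a $2$-dimensional vector space over $\GF(2)$. Its nonzero elements are called \emph{letters}. Let $\ip{\ell}{m}=1$ if $\ell$ and $m$ are distinct letters, and $\ip{\ell}{m}=0$ otherwise. Summing over coordinates gives a nondegenerate alternating form on $K^X$ for each set $X$.

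For $u\in V$, let $g_u\in K^V$ be $\alpha$ at $u$, $\gamma$ at the neighbors of $u$, and $0$ elsewhere. These vectors are linearly independent and pairwise orthogonal. The vectors in their span $L$ are called \emph{words}. Thus \emph{any two words are orthogonal}. The \emph{weight} of a word is the size of its support. A word is \emph{on} $X$ if its support is contained in $X$, and $L(X)$ is the space of words on $X$.

For a non-isolated vertex $v$, let
\[
G^v_\alpha=G/v,\qquad G^v_\beta=G*v\setminus v,\qquad G^v_\gamma=G\setminus v.
\]
If $H=G^v_\ell$ and $X\subseteq V-v$, then an \emph{$H$-word on $X$} is a word $f\in L(X+v)$ with $f(v)\in\{0,\ell\}$.

\begin{lemma}\label{lem:dim}
We have $\dim L(X)=|X|-\rho(X)$. If $H=G^v_\ell$ and $v\notin X$, then the space of $H$-words on $X$ has dimension $|X|-\rho_H(X)$.
\end{lemma}
\begin{proof}
The word $\sum_{u\in S}g_u$ is on $X$ if and only if $S\subseteq X$ and the rows of $A_G[X,V-X]$ indexed by $S$ sum to zero. This proves the first statement. In the same way, the $H$-words on $X$ correspond to the left kernel of $A_G[X,V-(X+v)]$ if $\ell=\gamma$. They correspond to the left kernel of the matrix in Lemma~\ref{lem:matrix} with $\varepsilon=1$ if $\ell=\beta$, and with $\varepsilon=0$ if $\ell=\alpha$.
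\end{proof}

Every permutation of the letters is linear and preserves the form. So we may \emph{rename} the letters independently at each vertex $v$, renaming the three graphs $G^v_\ell$ accordingly. In a prime graph with at least five vertices, every nonzero word has weight at least $3$. Hence there is exactly one nonzero word on a triple $T$, and its support is $T$. We call it \emph{the word of $T$}.

For $v\notin X$, let $P_v(X)=\{f(v):f\in L(X+v)\}$. This is a subspace of $K$, and it is increasing in $X$.

\begin{lemma}\label{lem:words}
Let $H=G^v_\ell$ and let $(X,Y)$ be a partition of $V-v$.
\begin{enumerate}[label=\rm(W\arabic*)]
\item\label{W1} $\rho(X+v)=\rho(X)+1-\dim P_v(X)$.
\item\label{W2} $\rho_H(X)=\rho(X)-1$ if $\ell\in P_v(X)$, and $\rho_H(X)=\rho(X)$ otherwise. In particular, $\rho_H(X)\le\min\{\rho(X),\rho(X+v)\}$.
\item\label{W3} $P_v(Y)=P_v(X)^\perp$.
\item\label{W4} If $P_v(X)=K$, then $\rho(Y)=\rho_H(X)$.
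\item\label{W5} Let $S\subseteq Y$. If the restrictions to $S$ of the $H$-words on $X\cup S$ form a space of dimension $d$, then $\rho_H(X\cup S)=\rho_H(X)+|S|-d$. The same holds with words and $\rho$ in place of $H$-words and $\rho_H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statements \ref{W1}, \ref{W2}, and \ref{W5} are dimension counts using Lemma~\ref{lem:dim}. Adding \ref{W1} for $X$ and for $Y$ gives $\dim P_v(X)+\dim P_v(Y)=2$. The two spaces are orthogonal because $(X+v)\cap(Y+v)=\{v\}$, so \ref{W3} holds. Finally, \ref{W4} follows from \ref{W1}, \ref{W2}, and $\rho(Y)=\rho(X+v)$.
\end{proof}

Suppose that $G$ is prime and $G^v_\ell$ is not. By Lemma~\ref{lem:words}, there is a partition $(X,Y)$ of $V-v$ such that
\[
|X|,|Y|\ge2,\qquad P_v(X)=P_v(Y)=\{0,\ell\},\qquad\text{and $X$, $Y$, $X+v$, $Y+v$ are thin in $G$.}
\]
We call it an \emph{$\ell$-split at $v$}.

\section{Exposed separations}\label{sec:exposed}
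In this section, $G$ is a prime graph with at least $7$ vertices. We speak of exposed separations of $G^v_\ell$ only when this graph is prime. A side of an exposed separation is an \emph{exposed side}. Unless another graph is named, ``thin'' and ``triple'' refer to $G$.

\begin{lemma}\label{lem:exposed}
Let $(X,Y)$ be an exposed separation of $H=G^v_\ell$ and let $B\subseteq V-v$.
\begin{enumerate}[label=\rm(E\arabic*)]
\item\label{E1} $P_v(X)=\{0,\ell\}$ and $\rho(X)=3$.
\item\label{E2} For $u\in X$, the set $X-u$ is not thin in $G$. In particular, $|X|\ge4$.
\item\label{E3} If $u\in Y$ and $f$ is an $H$-word on $X+u$ with $f(u)\ne0$, then $(X+u,Y-u)$ is exposed.
\item\label{E4} If $B$ is thin in $H$ and $|B\cap X|\ge2$, then $X\cup B$ is thin in $H$. If in addition $|B\cap Y|\le1$, then $(X\cup B,Y-B)$ is exposed.
\item\label{E5} If $B$ is thin in $G$ and $|Y-B|\ge2$, then $X\cap B$ is thin in $G$.
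\end{enumerate}
\end{lemma}
\begin{proof}
As $(X,Y)$ is not induced, $\rho(X),\rho(Y)\ge3$. So \ref{W2} and \ref{W3} give \ref{E1}. If $X-u$ were thin in $G$, then $(X-u,Y+u)$ would be an induced separation of $H$ equivalent to $(X,Y)$. This proves \ref{E2}. Statement \ref{E3} follows from \ref{W5}, and \ref{E4} follows by uncrossing in $H$.

For \ref{E5}, we may assume that $|B|\ge2$. Since $H$ is prime, $\rho_H(B)\ge2$, and so $\ell\notin P_v(B)$. Hence $\rho(X\cap B)=\rho_H(X\cap B)$, which is at most $2$ by uncrossing in $H$.
\end{proof}

In the situation of \ref{E3}, we say that $f$ \emph{moves} $u$ into $X$. A separation $(X,Y)$ \emph{crosses} $B$ if $|B\cap X|,|B\cap Y|\ge2$. A pair is \emph{divided} if it has one vertex on each side. We will often use the following consequence of \ref{E4}: if $B$ is thin in $H$, is not crossed, and is not a divided pair, then we can put $B$ on one side of an exposed separation by moving at most one vertex of $B$.

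The idea of the next lemma appears in~\cite[Section~6]{LO}.

\begin{lemma}\label{lem:shield}
Suppose that $H=G^v_\ell$ is prime and has a sequential set $F$ with $|F|\ge3$ and $P_v(F)\not\subseteq\{0,\ell\}$. Then $v$ is removable.
\end{lemma}
\begin{proof}
Suppose that $(X,Y)$ is an exposed separation of $H$. Let $F_i$ be the initial segment of size $i$ in an ordering showing that $F$ is sequential. We may assume that $|F_3\cap X|\ge2$. Applying \ref{E4} to $F_3,F_4,\ldots$ in turn, we obtain an exposed side containing $F$. This contradicts \ref{E1}.
\end{proof}

The inequalities in the next lemma are instances of~\cite[Lemma 4.4]{Oum2005}.

\begin{lemma}\label{lem:corners}
Let $\ell_1\neq\ell_2$, and let $(X_i,Y_i)$ be an exposed separation of $G^v_{\ell_i}$ for $i=1,2$. Then
\[
\rho(X_1\cap X_2)+\rho(Y_1\cap Y_2)\le5\quad\text{and}\quad\rho(X_1\cap Y_2)+\rho(Y_1\cap X_2)\le5.
\]
Each of these four intersections has at least two elements, and one of $X_1,Y_1,X_2,Y_2$ is the union of two of them that are thin.
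\end{lemma}
\begin{proof}
By \ref{E1}, $P_v(Y_1\cap Y_2)=\{0\}$. Hence $\rho(X_1\cup X_2)=\rho((Y_1\cap Y_2)+v)=\rho(Y_1\cap Y_2)+1$, and submodularity gives the first inequality. The second is symmetric. So each inequality involves a thin set, and the union of these two thin sets is a side. If $|X_1\cap X_2|\le1$, then by \ref{E1} and \ref{E2} neither $X_1\cap Y_2$ nor $Y_1\cap X_2$ is thin, a contradiction. The other intersections are symmetric.
\end{proof}

\begin{lemma}\label{lem:union}
Let $A$ and $B$ be disjoint thin sets, each with at least two elements, such that $A\cup B$ is an exposed side of $H=G^v_\ell$. Then there are words
\[
w\in L(A\cup B)\text{ with }w\notin L(A)+L(B),\qquad s\in L(A\cup B+v)\text{ with }s(v)=\ell.
\]
If $A$ or $B$ is a pair, then $w$, $s$, and $w+s$ are nonzero at both vertices of that pair.
\end{lemma}
\begin{proof}
The words exist by \ref{E1} and Lemma~\ref{lem:dim}, since $\rho(A)=\rho(B)=2$ and $\rho(A\cup B)=3$. Suppose that $A=\{p,q\}$ and one of $w$, $s$, $w+s$ vanishes at $q$. It is then an $H$-word on $B+p$ that is not in $L(B)$, so $B+p$ is thin in $H$. By moving $q$ and then $p$, we turn the side $A\cup B$ into $B$, which is thin in $G$. This is a contradiction.
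\end{proof}

A \emph{fork} at $v$ is a list $(A,B,C)$ of pairwise disjoint thin sets, each with at least two elements, such that $A\cup B$ is an exposed side of $G^v_{\ell_1}$ and $A\cup C$ is an exposed side of $G^v_{\ell_2}$ for distinct letters $\ell_1$, $\ell_2$. We always write $w_1,s_1$ and $w_2,s_2$ for the words given by Lemma~\ref{lem:union} for $A\cup B$ and $A\cup C$, respectively.

\begin{lemma}\label{lem:fork}
Let $(A,B,C)$ be a fork with $A=\{p,q\}$. After renaming letters and possibly replacing $s_2$ with $s_2+w_2$, the values at $(p,q)$ are
\[
w_1=w_2=(\alpha,\alpha),\qquad s_1=(\gamma,\gamma),\qquad s_2=(\gamma,\beta).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:union}, we can rename letters so that $w_1$ and $s_1$ are as stated. Let $f$ be $s_2$ or $s_2+w_2$. The supports of $f$ and $w_1$ meet only in $A$. The supports of $f$ and $s_1$ meet only in $A+v$, and $\ip{f(v)}{s_1(v)}=1$. So the restriction of $f$ to $A$ is orthogonal to $(\alpha,\alpha)$ but not to $(\gamma,\gamma)$. It has no zero entry, and hence it is $(\gamma,\beta)$ or $(\beta,\gamma)$. Since $w_2$ is nonzero on $A$, both of these occur.
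\end{proof}

\section{Choosing a minimal thin set}\label{sec:minimal}
In Sections~\ref{sec:minimal}--\ref{sec:notriples} we derive a contradiction from the following.

\begin{assumption}\label{ass}
The graph $G$ is prime and has at least $7$ vertices, and $U$ is a fully closed thin set with $|U|\ge4$ that contains no removable vertex.
\end{assumption}

Thus, for $v\in U$, every prime graph $G^v_\ell$ has an exposed separation. Since $U$ is fully closed, either $U=V$ or $|V-U|\ge4$. Moreover, by uncrossing,
\begin{equation}\label{eq:closed}
\text{no thin set $S$ satisfies $|S\cap U|\ge2$ and $|S-U|=1$.}
\end{equation}

\begin{lemma}\label{lem:four}
No $4$-element subset of $U$ is thin. The words of any two triples in $U$ containing a vertex $v$ have the same letter at $v$.
\end{lemma}
\begin{proof}
First suppose that $T\subseteq U$ is a triple with word $e$, and $T+v$ is thin for some $v\in U-T$. By \ref{W1}, we may assume that $P_v(T)=\{0,\alpha\}$. Let $\ell\in\{\beta,\gamma\}$. By Lemma~\ref{lem:shield}, $G^v_\ell$ is not prime, so there is an $\ell$-split $(X,Y)$ at $v$. Neither side contains $T$, and we may assume that $Y\cap T=\{t\}$. Then $X+t$ is thin by uncrossing, and $P_v(X+t)=K$. Hence $\rho(X+t+v)\le1$, and so $|Y|=2$.

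We thus obtain words $f$ and $f'$ with supports $\{v,t,p\}$ and $\{v,t',p'\}$, where $t,t'\in T$, $p,p'\notin T$, $f(v)=\beta$, and $f'(v)=\gamma$. Orthogonality with $e$ gives $f(t)=e(t)$ and $f'(t')=e(t')$. Since $\ip{f}{f'}=0$, it follows that $p=p'$ and $f(p)\ne f'(p)$. So $P_p(T+v)=K$ and $\rho(T+v+p)\le1$. This is impossible because $|V|\ge7$.

Consequently, two distinct triples in $U$ share at most one vertex, as otherwise their union would be thin. The second statement follows from the orthogonality of their words.

Finally, suppose that $Q\subseteq U$ is a thin $4$-element set containing no triple. Then $P_u(Q-u)=K$ for every $u\in Q$. Fix $v\in Q$ and let $\ell$ be any letter. The set $Q-v$ is thin in $G^v_\ell$, and hence sequential there. By Lemma~\ref{lem:shield}, there is an $\ell$-split $(X,Y)$ at $v$. Neither side contains $Q-v$, and we may assume that $Y\cap Q=\{t\}$. Then $P_t(X+v)=K$, so $\rho(X+v+t)\le1$ and $|Y|=2$. Thus $Y+v$ is a triple whose word has letter $\ell$ at $v$, and it lies in $U$ by~\eqref{eq:closed}. As $\ell$ was arbitrary, this contradicts the second statement.
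\end{proof}

If $U$ has a thin subset $Z$ with $|Z|\ge4$ and $|V-Z|\ge4$, then we choose such a set $Z$ to be minimal under inclusion. Otherwise $U=V$, and we let $Z=V$. Let $W=V-Z$. By Lemma~\ref{lem:four}, $|Z|\ge5$. If $W\ne\emptyset$, then the following hold.
\begin{enumerate}[label=\rm(Z\arabic*)]
\item\label{Z1} Every thin proper subset of $Z$ has at most three elements.
\item\label{Z2} For $v\in Z$, we have $P_v(Z-v)=K$ and $P_v(W)=\{0\}$.
\item\label{Z3} For $v\in Z$ and every letter $\ell$, the set $Z-v$ is thin in $G^v_\ell$. If $G^v_\ell$ is prime, then $Z-v$ is not sequential in $G^v_\ell$.
\end{enumerate}
Indeed, \ref{Z1} is the minimality of $Z$, \ref{Z2} follows from \ref{Z1}, \ref{W1}, and \ref{W3}, and \ref{Z3} follows from \ref{W2} and Lemma~\ref{lem:shield}.

\begin{lemma}\label{lem:prime}
If $v\in Z$ and $G^v_\ell$ is not prime, then $v$ lies in a triple in $U$ whose word has letter $\ell$ at $v$. In particular, $G^v_\ell$ is prime for at least two letters $\ell$.
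\end{lemma}
\begin{proof}
Let $(X,Y)$ be an $\ell$-split at $v$. It suffices to find a triple in $U$ that contains $v$ and is contained in $X+v$ or $Y+v$. If $W=\emptyset$, then $X$ or $Y$ is a pair by Lemma~\ref{lem:four} and the choice of $Z$, and we are done.

Otherwise we may assume that $|Y\cap W|\ge2$. By uncrossing, $X\cap Z$ and $(X\cap Z)+v$ are thin, so $|X\cap Z|\le2$ by \ref{Z1}. If equality holds, then $(X\cap Z)+v$ is the desired triple. If not, then $|Y\cap Z|\ge3$, and the same argument with $X$ and $Y$ exchanged shows that $|X\cap W|\le1$. Hence $X$ has one vertex in $Z$ and one in $W$, and the triple $X+v$ lies in $U$ by~\eqref{eq:closed}. The last statement follows from Lemma~\ref{lem:four}.
\end{proof}

\begin{lemma}\label{lem:nounion}
If $W\ne\emptyset$, then $Z$ is not the union of two disjoint nonempty thin sets.
\end{lemma}
\begin{proof}
Otherwise, by \ref{Z1}, $Z=T\cup S$, where $T$ is a triple and $S$ is a pair or a triple disjoint from $T$. If $S$ is a pair, then choose $v\in S$ and a letter $\ell$ with $G^v_\ell$ prime. Both $T$ and $Z-v$ are thin in $G^v_\ell$, so $Z-v$ is sequential there, contrary to \ref{Z3}.

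So let $S=\{v,p,q\}$ be a triple with word $e$. Since $\rho(Z-q)=3$, there is a word $f\in L(Z-q)$ that is not in $L(T)$. Neither $T+p$ nor $T+v$ is thin, so $f(v)\ne0$ and $f(p)\neq0$. If $f(v)=e(v)$, then $f(p)=e(p)$ by orthogonality, and $f+e$ shows that $T+q$ is thin, which is impossible. Hence $\ell=f(v)$ differs from $e(v)$, and $H=G^v_\ell$ is prime by Lemmas~\ref{lem:four} and~\ref{lem:prime}. As $f$ is an $H$-word on $T+p$, the sets $T$, $T+p$, and $Z-v$ are thin in $H$. This contradicts \ref{Z3}.
\end{proof}

\begin{lemma}\label{lem:closedZ}
There is no $u\in W$ such that $Z+u$ is thin.
\end{lemma}
\begin{proof}
Suppose that there is one. Then $u\in U$ by~\eqref{eq:closed}. By \ref{W1} and \ref{W3}, we may assume that $P_u(Z)=P_u(W-u)=\{0,\alpha\}$.

Suppose that there is a $\beta$-split $(X,Y)$ at $u$. Neither side is contained in $Z$ or in $W-u$, so each side meets both. Then $X\cap Z$ and $Y\cap Z$ are thin by uncrossing, contrary to Lemma~\ref{lem:nounion}.

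So $G^u_\beta$ is prime and has an exposed separation $(X,Y)$. By \ref{E1}, no exposed side of $G^u_\beta$ contains $Z$ or $W-u$. Both sets are thin and have at least three elements, so $(X,Y)$ crosses both by \ref{E4}. Now \ref{E5} shows that $X\cap Z$ and $Y\cap Z$ are thin, again contrary to Lemma~\ref{lem:nounion}.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $S$ be a thin set with $Z\not\subseteq S$ and $|V-S|\ge4$. Then $|S|\le2$, or $S$ is a triple in $Z$, or $S\subseteq W$. In particular, every triple meeting $Z$ is contained in $Z$.
\end{lemma}
\begin{proof}
If $W=\emptyset$, then this follows from the choice of $Z$. So assume that $W\neq\emptyset$, $|S|\ge3$, and $S$ meets $Z$. If both $S$ and $V-S$ have at least two vertices in $W$, then $S\cap Z$ and $Z-S$ are thin by uncrossing, contrary to Lemma~\ref{lem:nounion}. Hence some $R\in\{S,V-S\}$ satisfies $|R\cap W|\le1$. Then $|R\cap Z|\ge2$, so $R\cup Z$ is thin, and $R\subseteq Z$ by Lemma~\ref{lem:closedZ}. By \ref{Z1}, $R$ is a triple, and therefore $R=S$.
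\end{proof}

\begin{lemma}\label{lem:sides}
Let $v\in Z$ and let $(X,Y)$ be an exposed separation of $G^v_\ell$. Then $|X\cap Z|\ge2$ and $X\cap W$ is thin. If $|X\cap W|=1$, then $X\cap Z$ is an exposed side of $G^v_\ell$.
\end{lemma}
\begin{proof}
If $|X\cap Z|\le1$, then $|Y-W|\ge3$, and $X\cap W$ is thin by \ref{E5}. This contradicts \ref{E1} or \ref{E2}. So $|X\cap Z|\ge2$, and likewise $|Y\cap Z|\ge2$. The other statements follow by applying \ref{E5} and \ref{E4} to $W$.
\end{proof}

\section{Treating triples}\label{sec:triples}
The goal of this section is the following.

\begin{proposition}\label{prop:triple}
Under Assumption~\ref{ass}, $Z$ contains no triple.
\end{proposition}

Suppose throughout the section that $T=\{a,b,c\}\subseteq Z$ is a triple. We rename letters so that its word $e$ is $\alpha$ on $T$. By Lemmas~\ref{lem:four} and~\ref{lem:prime}, $G^v_\beta$ and $G^v_\gamma$ are prime for each $v\in T$, so both have exposed separations. We call these the \emph{separations at $v$}. By \ref{E1} and the word $e$,
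\begin{equation}\label{eq:apart}
\text{every separation at $v\in T$ has the two vertices of $T-v$ on different sides.}
\end{equation}
A fork $(A,B,C)$ at $v\in T$ \emph{points to} $u\in T$ if $u\in A$. In that case $A\cap T=\{u\}$, and $B$ and $C$ are disjoint from $T$. By Lemma~\ref{lem:blocks}, $A$ is a pair or a triple in $Z$, and each of $B$ and $C$ is a pair, a triple in $Z$, or a subset of $W$. Here a pair need not lie in $Z$. The lemmas below apply to every labeling of $T$ by $a$, $b$, $c$.

\begin{lemma}\label{lem:Tfork}
There is a fork at $a$ pointing to $b$ or $c$.
\end{lemma}
\begin{proof}
Let $(X_1,Y_1)$ and $(X_2,Y_2)$ be exposed separations of $G^a_\beta$ and $G^a_\gamma$, respectively, with $b\in X_1\cap X_2$ and $c\in Y_1\cap Y_2$. Let $B=X_1\cap Y_2$ and $C=Y_1\cap X_2$. By Lemma~\ref{lem:corners}, one of $X_1\cap X_2$ and $Y_1\cap Y_2$ is thin, and it remains to show that $B$ and $C$ are thin.

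Choose $f\in L(X_1+a)$ and $f'\in L(Y_2+a)$ with $f(a)=\beta$ and $f'(a)=\gamma$. Then $g=e+f+f'$ is a word on $X_1\cup Y_2$. Since $\ip{e}{f}=0$, we have $f(b)\notin\{0,\alpha\}$, and so $g(b)\notin\{0,\alpha\}$. On the other hand, every word in $L(X_1)$ is $0$ or $\alpha$ at $b$ by orthogonality with $e$, and every word in $L(Y_2)$ is $0$ at $b$. Thus $g\notin L(X_1)+L(Y_2)$. As $L(X_1)\cap L(Y_2)=L(B)$, Lemma~\ref{lem:dim} gives
\[
\rho(B)+\rho(X_1\cup Y_2)\le\rho(X_1)+\rho(Y_2)-1=5.
\]
Since $P_a(C)=\{0\}$, we have $\rho(X_1\cup Y_2)=\rho(C+a)=\rho(C)+1$. So $\rho(B)+\rho(C)\le4$, and both terms equal $2$ because $G$ is prime.
\end{proof}

\begin{lemma}\label{lem:BC}
If $(A,B,C)$ is a fork at $a$ pointing to $b$, then $\alpha\in P_b(B\cup C)$ or $\alpha\in P_c(B\cup C)$.
\end{lemma}
\begin{proof}
Regard $L(A)$ as a subspace of $K^A$. The space $L(A)^\perp/L(A)$ has dimension $2\rho(A)=4$ and carries a nondegenerate alternating form. Every word $f$, restricted to $A$, defines an element $\bar f$ of this space. By orthogonality of words and by comparing supports outside $A$,
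\begin{gather*}
\ip{\bar e}{\bar w_1}=\ip{\bar e}{\bar w_2}=\ip{\bar w_1}{\bar w_2}=\ip{\bar w_1}{\bar s_2}=\ip{\bar w_2}{\bar s_1}=0,\\
\ip{\bar e}{\bar s_1}=\ip{\bar e}{\bar s_2}=\ip{\bar s_1}{\bar s_2}=1.
\end{gather*}
The vectors $\bar e,\bar w_1,\bar w_2$ are pairwise orthogonal, so they are linearly dependent. They are nonzero, since $w_1\notin L(A)+L(B)$ and $w_2\notin L(A)+L(C)$. The displayed relations show that $\bar w_1,\bar w_2\ne\bar e$. Hence $\bar w_1+\bar w_2=\bar e$ or $\bar w_1=\bar w_2$.

In the first case, adding a suitable word of $L(A)$ to $w_1+w_2$ gives a word on $B\cup C+b$ with letter $\alpha$ at $b$. In the second case, $\bar e,\bar s_1,\bar s_2$ give three pairwise non-orthogonal vectors in the $2$-dimensional space $\bar w_1^\perp/\{0,\bar w_1\}$, so they sum to zero there. Therefore, adding a suitable word of $\{0,w_1\}+L(A)$ to $e+s_1+s_2$ gives a word that vanishes on $A$. This word is on $B\cup C+c$ and has letter $\alpha$ at $c$.
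\end{proof}

\begin{lemma}\label{lem:atc}
Let $(A,B,C)$ be a fork at $a$ pointing to $b$. Let $(X,Y)$ be a separation at $c$, with $a\in X$ and $b\in Y$, that crosses neither $B$ nor $C$. Then $A$, $B$, and $C$ are pairs, and $Y$ consists of $b$, one vertex of $B$, one vertex of $C$, and one vertex outside $A\cup B\cup C$.
\end{lemma}
\begin{proof}
Let $H$ be the graph in which $(X,Y)$ is exposed. The words $w_1,s_1,w_2,s_2$ vanish at $c$, so they are $H$-words.

We first claim that no separation satisfying the hypotheses has $A\subseteq Y$. Suppose that one does. If $B$ could be put in $Y$ by moving at most one vertex of $B$, then $s_1$ would move $a$ into $Y$, contrary to~\eqref{eq:apart}. In particular, $B$ is not a divided pair, since $w_1$ would move its vertex in $X$ into $Y$. So we can put $B$ in $X$, and likewise $C$. By Lemma~\ref{lem:BC}, either $b$ can then be moved into $X$, contrary to~\eqref{eq:apart}, or $\alpha\in P_c(X)$, contrary to \ref{E1}. This proves the claim.

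If $A$ is a triple, then we can put it on one side, which is impossible by the claim and~\eqref{eq:apart}. So $A=\{b,p\}$ with $p\in X$. If we could put $B$ in $X$, then $w_1$ would move $b$ into $X$, contrary to~\eqref{eq:apart}. If we could put $B$ in $Y$, then $w_1$ would move $p$ into $Y$, contrary to the claim. Hence $B$ is a divided pair, and likewise so is $C$.

Let $B\cap Y=\{q\}$ and $C\cap Y=\{r\}$. The $H$-words $w_1$ and $s_1$ are on $X\cup\{b,q\}$ and have linearly independent values at $b$. So $X\cup\{b,q\}$ is thin in $H$ by \ref{W5}. Since $P_c(X+b)=K$, the set $Y-\{b,q\}$ is thin in $G$ by \ref{W4}. Similarly, $Y-\{b,r\}$ is thin in $G$. If $|Y|\ge5$, then their union $Y-b$ is thin by uncrossing, contrary to \ref{E2}. Thus $|Y|=4$.
\end{proof}

\begin{lemma}\label{lem:pairs}
There is a fork consisting of three pairs at some vertex of $T$, pointing to a vertex of $T$.
\end{lemma}
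\begin{proof}
Suppose not. Let $v\in T$ and let $(A,B,C)$ be a fork at $v$ given by Lemma~\ref{lem:Tfork}. We show that $A\cup B$ or $A\cup C$ is contained in $Z$.

Suppose that $A\not\subseteq Z$. Then $A$ has one vertex in $Z$ and one in $W$. By Lemma~\ref{lem:sides}, $B\not\subseteq W$. If $B$ is a triple in $Z$, then by Lemma~\ref{lem:sides}, $B\cup(A\cap Z)$ is an exposed side, contrary to \ref{E2}. So $B$ is a pair, and likewise so is $C$, a contradiction.

Hence $A\subseteq Z$. By Lemma~\ref{lem:BC} and \ref{Z2}, $B\cup C\not\subseteq W$; say $C\not\subseteq W$. If $C\not\subseteq Z$, then $C$ has one vertex in $Z$ and one in $W$, and $A\cup(C\cap Z)$ is an exposed side, again contrary to \ref{E2}. So $A\cup C\subseteq Z$, as required.

Now label $T$ so that there is a fork $(A,B,C)$ at $a$ pointing to $b$. By the above, some separation at $c$ has a side contained in $Z$. It crosses neither $B$ nor $C$, because each of these has at most three elements or lies in $W$. By Lemma~\ref{lem:atc}, $A$, $B$, and $C$ are pairs, a contradiction.
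\end{proof}

\begin{lemma}\label{lem:atb}
Let $(A,B,C)$ be a fork of three pairs at $a$ pointing to $b$, and let $(X,Y)$ be a separation at $b$ with $a\in X$ and $c\in Y$. Then either $B\cup C\subseteq Y$, or $X$ consists of $a$, one vertex of $B$, one vertex of $C$, and one vertex outside $A\cup B\cup C$.
\end{lemma}
\begin{proof}
Let $A=\{b,p\}$ and let $H$ be the graph in which $(X,Y)$ is exposed. Orthogonality with $e$ gives $w_1(b)=\alpha$. So by \ref{E1}, no exposed side of $H$ contains $B+p$. One of $s_1$ and $s_1+w_1$ is an $H$-word; call it $s$. Its support is $A\cup B+a$.

Suppose that $p\in X$. If $B$ met $X$, then using $s$ if necessary we could put $B+p$ in $X$. So $B\subseteq Y$, and likewise $C\subseteq Y$.

Suppose that $p\in Y$. Then $B\not\subseteq Y$. Also $B\not\subseteq X$, since otherwise $s$ would move $p$ into $X$. So $B\cap X=\{q\}$ for some $q$, and likewise $C\cap X=\{r\}$ for some $r$. The $H$-words $s$ and $w_1+e$ are on $Y\cup\{a,q\}$ and have linearly independent values at $a$. So $Y\cup\{a,q\}$ is thin in $H$. Since $P_b(Y+a)=K$, the set $X-\{a,q\}$ is thin in $G$, and similarly so is $X-\{a,r\}$. By uncrossing and \ref{E2}, $|X|=4$.
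\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:triple}]
By Lemma~\ref{lem:pairs}, we may assume that $(A,B,C)$ is a fork of three pairs at $a$ pointing to $b$. Let $Y_1$ and $Y_2$ be exposed sides of $G^c_\beta$ and $G^c_\gamma$ that contain $b$. A pair cannot be crossed, so Lemma~\ref{lem:atc} describes both $Y_1$ and $Y_2$. By Lemma~\ref{lem:corners},
\[
(A',B',C')=(Y_1\cap Y_2,\;Y_1-Y_2,\;Y_2-Y_1)
\]
is a fork of three pairs at $c$ pointing to $b$. Since $Y_1$ contains two vertices of $B\cup C$, the set $B'$ meets $B\cup C$.

Let $(X,Y)$ be a separation at $b$ with $a\in X$ and $c\in Y$. We apply Lemma~\ref{lem:atb} to both forks. If $B\cup C\subseteq Y$, then $|Y|\ge5$ and $B'\not\subseteq X$, which is impossible for the second fork. So the second outcome holds for the first fork, and $|X|=4$. Then $B'\cup C'\not\subseteq X$, and so $|Y|=4$. Hence $|V|=9$, and there is a unique vertex $d$ outside $T\cup A\cup B\cup C$. We have
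\[
X=\{a,q,r,d\}\quad\text{and}\quad Y_1=\{b,q',r',d\}\quad\text{for some $q,q'\in B$ and $r,r'\in C$.}
\]

Each of $X$ and $Y_1$ is a union of two pairs. By Lemma~\ref{lem:union}, there are words $f$ and $f'$ with supports $X$ and $Y_1$, respectively. Rename letters so that $w_1$ is $\alpha$ on $B$ and $w_2$ is $\alpha$ on $C$. Orthogonality with $e$, $w_1$, and $w_2$ shows that $f$ and $f'$ are $\alpha$ on $X-d$ and $Y_1-d$, respectively. Then $f(d)=f'(d)$ because $\ip{f}{f'}=0$.

Therefore $g=e+f+f'$ is a word on $B\cup C+c$ such that $g(c)=\alpha$ and $g$ is $(0,0)$ or $(\alpha,\alpha)$ on $B$. By Lemma~\ref{lem:fork}, $w_1+w_2$ vanishes on $A$. So $g$ or $g+w_1+w_2$ is a word on $C+c$ that is nonzero at $c$. It moves $c$ into the side $A\cup C$ of a separation at $a$, contrary to~\eqref{eq:apart}.
\end{proof}

\section{Treating sets without triples}\label{sec:notriples}
\begin{proposition}\label{prop:notriple}
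Under Assumption~\ref{ass}, $Z$ contains a triple.
\end{proposition}

Suppose throughout the section that $Z$ contains no triple. By Lemma~\ref{lem:blocks}, no triple meets $Z$, so every word whose support meets $Z$ has weight at least $4$. By Lemma~\ref{lem:prime}, $G^v_\ell$ is prime for every $v\in Z$ and every letter $\ell$.

\begin{lemma}\label{lem:seven}
We have $|Z|\ge7$.
\end{lemma}
\begin{proof}
We may assume that $W\ne\emptyset$. Suppose that $|Z|=5$ and let $u\in Z$. As $\dim L(Z)=3$, some nonzero $f\in L(Z)$ vanishes at $u$, and its support is $Z-u$. For $v\in Z-u$, the set $Z-\{u,v\}$ is thin in $G^v_{f(v)}$. So $Z-v$ is sequential there, contrary to \ref{Z3}.

Suppose that $|Z|=6$. The space $L(Z)$ has $15$ nonzero words. By \ref{Z2}, exactly three of them vanish at each vertex of $Z$, so they have $18$ zeros in $Z$ in total. The weight of $f+g$ is congruent modulo $2$ to the sum of the weights of $f$ and $g$ plus $\ip{f}{g}$. Hence the parity of the weight is linear on $L$, and at most eight words of $L(Z)$ have weight $5$. It follows that at least five have weight $4$.

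Two of these, say $f$ and $f'$, have a common zero $u\in Z$. Let their supports be $Z-\{u,v\}$ and $Z-\{u,v'\}$. We have $v\ne v'$, since otherwise $Z-\{u,v\}$ would be thin. Let $H=G^v_{f'(v)}$. Both $f$ and $f'$ are $H$-words, and they show that $Z-\{u,v,v'\}$ and $Z-\{u,v\}$ are thin in $H$. So $Z-v$ is sequential in $H$, contrary to \ref{Z3}.
\end{proof}

If $W\ne\emptyset$, then every thin proper subset of $Z$ has at most two elements. By Lemma~\ref{lem:seven} and \ref{W5}, we deduce for $W\neq\emptyset$ that
\begin{equation}\label{eq:few}
\text{if $S\subseteq Z$ and $1\le|S|\le4$, then the restriction of $L(W\cup S)$ to $S$ has dimension less than $|S|$.}
\end{equation}

A \emph{handle} at $v\in Z$ is a list $(v,\ell,B)$ such that $B$ is a pair and $G^v_\ell$ has an exposed side $X$ with $X\cap Z=B$. In that case $X\cap W$ is thin and has at least two elements, by Lemma~\ref{lem:sides} and \ref{E2}. So Lemma~\ref{lem:union} gives words $w\in L(W\cup B)$ and $s\in L(W\cup B+v)$ such that $s(v)=\ell$ and the values of $w$ and $s$ are linearly independent at each vertex of $B$.

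\begin{lemma}\label{lem:handle}
Some vertex of $Z$ has handles for at most one letter.
\end{lemma}
\begin{proof}
We may assume that a handle exists, so $W\ne\emptyset$. For a word $f$, let $\bar f$ be the class of its restriction to $W$ in the $4$-dimensional space $L(W)^\perp/L(W)$.

Consider a handle $(v,\ell,B)$ with words $w$ and $s$. Then $\bar w$ and $\bar s$ are linearly independent, because there is no nonzero word on $B+v$. They are orthogonal, because each of the two vertices of $B$ contributes $1$ to $\ip{w}{s}$. Thus $\{0,\bar w,\bar s,\bar w+\bar s\}$ is its own orthogonal complement. We compare this handle with a second one, whose words are $w'$ and $s'$.

First, let the second handle be $(v,\ell',B')$ with $\ell'\ne\ell$. If $B=B'$, then $w,s,s'$ are independent on $B+v$. If $|B\cap B'|=1$, then $w,s,w',s'$ are independent on $B\cup B'+v$. Both contradict~\eqref{eq:few}, so $B\cap B'=\emptyset$. Comparing supports in $Z$, we find
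\[
\ip{\bar w}{\bar w'}=\ip{\bar w}{\bar s'}=\ip{\bar s}{\bar w'}=0\quad\text{and}\quad\ip{\bar s}{\bar s'}=1.
\]
So $\bar w$ lies in the span of $\bar w'$ and $\bar s'$. As $\bar w$ is nonzero and orthogonal to $\bar s$, we get $\bar w=\bar w'$. Thus two handles at the same vertex with different letters have the same vector $\bar w$.

Next, let $B=\{p,q\}$ and let the second handle be $(p,\ell',B')$. If $B'=\{q,v\}$, then $w,s,w'$ are independent on $B+v$. If $B'$ contains exactly one of $q$ and $v$, then $w,s,w',s'$ are independent on $B\cup B'+v$. By~\eqref{eq:few}, $B'$ is therefore disjoint from $B+v$. Hence $\bar w'$ is orthogonal to $\bar w$ and $\bar s$, and $\bar w'=\bar f$ for a unique $f\in\{w,s,w+s\}$. We have $\ip{\bar f}{\bar s'}=0$, and within $Z$ the supports of $f$ and $s'$ meet exactly in $p$. So $\ell'=f(p)$.

Thus the letter of a handle at $p$ is determined by its vector $\bar w'$. By the first comparison, $p$ has handles for at most one letter.
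\end{proof}

\begin{lemma}\label{lem:goodfork}
There is a fork $(A,B,C)$ at a vertex of $Z$ such that $A$ and $B$ are pairs in $Z$, and $C$ is a pair in $Z$ or a subset of $W$.
\end{lemma}
\begin{proof}
Let $v$ be a vertex given by Lemma~\ref{lem:handle}. Call an exposed side \emph{small} if it is the union of two disjoint thin sets, each with at least two elements. By Lemma~\ref{lem:corners}, $G^v_\ell$ has a small exposed side for at least two letters $\ell$.

Let $X$ be such a side. By Lemma~\ref{lem:blocks}, each of its two parts is a pair or a subset of $W$. If $X\subseteq Z$, then $|X|=4$. If $|X\cap W|=1$, then both parts are pairs, and by Lemma~\ref{lem:sides}, $X\cap Z$ is an exposed side with three elements, which is impossible. If $|X\cap W|\ge2$, then $|X\cap Z|\le2$, and $X$ gives a handle by Lemma~\ref{lem:sides}.

By the choice of $v$, there are exposed sides $X_1$ and $X_2$ for different letters such that $X_1$ is a $4$-element subset of $Z$, and $X_2$ is a $4$-element subset of $Z$ or gives a handle. By Lemma~\ref{lem:corners}, $A=X_1\cap X_2$ and $B=X_1-X_2$ are pairs. The set $C=X_2-X_1$ is a pair in $Z$ or the thin set $X_2\cap W$.
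\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:notriple}]
Let $(A,B,C)$ be a fork at $v$ as in Lemma~\ref{lem:goodfork}, with $A=\{p,q\}$ and $B=\{r,r'\}$. Let $\ell_1,\ell_2$ be its letters and let $\ell_3=\ell_1+\ell_2$. By Lemmas~\ref{lem:union} and~\ref{lem:fork}, we may assume that its words are as follows.
\[
\begin{array}{c|ccccc|l}
 &v&p&q&r&r'&\text{rest of the support}\\\hline
w_1&0&\alpha&\alpha&\alpha&\alpha&\text{empty}\\
s_1&\ell_1&\gamma&\gamma&\gamma&\gamma&\text{empty}\\
w_2&0&\alpha&\alpha&0&0&\text{in $C$}\\
s_2&\ell_2&\gamma&\beta&0&0&\text{in $C$}
\end{array}
\]
Let $H=G^p_\alpha$. Then $w_1$, $w_2$, and $s_1+s_2$ are $H$-words. By \ref{E1} and the words $s_1$ and $s_2$,
\begin{equation}\label{eq:forbid}
\text{no exposed side of $H$ contains $B\cup\{q,v\}$ or $C\cup\{q,v\}$.}
\end{equation}
The word $w_1$ shows that $B+q$ is thin in $H$. By \ref{E4}, $H$ has an exposed separation $(X,Y)$ with $B+q\subseteq X$. By~\eqref{eq:forbid}, $v\in Y$.

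Suppose that $(X,Y)$ does not cross $C$. If $C$ is a divided pair, then $w_2$ moves its vertex in $Y$ into $X$. So we may assume that $C$ lies on one side. If $C\subseteq X$, then $s_1+s_2$ moves $v$ into $X$. If $C\subseteq Y$, then $w_2$ moves $q$ into $Y$. Both contradict~\eqref{eq:forbid}.

Hence $(X,Y)$ crosses $C$, and so $C\subseteq W$. By \ref{E4}, $X\cup W$ and $Y\cup W$ are thin in $H$. The words $s_1+s_2$ and $w_2$ then show that $X\cup W+v$ and $Y\cup W+q$ are thin in $H$. By \ref{E1} and the words $s_1$ and $s_2$,
\[
P_p(X\cup W+v)=P_p(Y\cup W+q)=K.
\]
By \ref{W4}, the sets $D=(Y\cap Z)-v$ and $(X\cap Z)-q$ are thin in $G$, so each has at most two elements. Since $|Z|\ge7$, we conclude that $D$ is a pair and $Z=A\cup B\cup D+v$.

The set $D+v$ is thin in $H$, being the complement of $X\cup W$. So there is a nonzero $H$-word $f$ on $D+v$. Its weight is at least $4$, so its support is $D\cup\{v,p\}$ and $f(p)=\alpha$. Orthogonality with $s_1$ and $s_2$ gives $f(v)=\ell_3$.

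Both $W+q$ and $W\cup B+q$ have cut-rank $2$ in the prime graph $H$. By \ref{W5}, the restrictions to $B$ of the $H$-words on $W\cup B+q$ form a $2$-dimensional space $M$, which contains $(\alpha,\alpha)$. Suppose that $M$ contains a vector with exactly one nonzero entry, say at $r$. Then $W\cup\{q,r\}$ is thin in $H$. Taking complements, we see that
\[
D+v,\qquad D\cup\{v,r'\},\qquad D\cup B+v,\qquad Z-p
\]
are thin in $H$. So $Z-p$ is sequential in $H$, contrary to \ref{Z3}.

Therefore $M$ contains a vector with both entries in $\{\beta,\gamma\}$. Adding $w_1$ if necessary, we obtain an $H$-word $h$ on $W\cup B+q$ with $h(r)=\gamma$ and $h(r')\in\{\beta,\gamma\}$. We have $h(p)\in\{0,\alpha\}$, and then $h(q)\in\{0,\alpha\}$ because $\ip{h}{w_1}=0$. Let $g=h+s_1+s_2$. Then $g$ is a word on $W\cup\{v,p,q,r'\}$ such that $g(v)=\ell_3$ and $g(p),g(q),g(r')\in\{0,\alpha\}$.

If $g(r')=0$, then $w_2$, $s_2$, and $g$ are words on $W\cup A+v$ that are independent on $A+v$, contrary to~\eqref{eq:few}. So $g(r')=\alpha$. Now $\ip{g}{s_1}=0$ gives $g(p)=g(q)$. Adding $w_2$ if necessary, we may assume that $g$ is on $W\cup\{v,r'\}$.

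Let $H'=G^v_{\ell_3}$. The $H'$-words $g$ and $w_1+w_2$ show that $W+r'$ and $W\cup B$ are thin in $H'$, and the $H'$-word $f$ shows that $D+p$ is thin in $H'$. Hence
\[
D+p,\qquad D\cup A,\qquad D\cup A+r,\qquad Z-v
\]
are thin in $H'$. So $Z-v$ is sequential in $H'$, contrary to \ref{Z3}.
\end{proof}

\section{Completing the proof}\label{sec:complete}
\begin{proof}[Proof of Theorems~\ref{thm:local} and~\ref{thm:main}]
If $|V|\ge7$, then Propositions~\ref{prop:triple} and~\ref{prop:notriple} show that Assumption~\ref{ass} cannot hold. If $|V|=6$, then $U=V$, and Theorem~\ref{thm:bouchet} gives a prime vertex-minor on five vertices. Each of its separations has a side with at most two vertices and is therefore induced by $G$. This proves Theorem~\ref{thm:local}, and Theorem~\ref{thm:main} is the case $U=V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seq}]
Let $H$ be a vertex-minor on $V-v$ given by Theorem~\ref{thm:main}. Local complementation preserves cut-rank~\cite{Oum2005}, so $\rho_H(S-v)\le\rho(S)$ for all $S\subseteq V$. Hence, if $S$ is sequential in $G$, then $S-v$ is sequential in $H$. It follows that every induced separation of $H$ has a sequential side. Every separation of $H$ is equivalent to an induced one, so it remains to show that moving one vertex preserves the property of having a sequential side.

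Let $(X,Y)$ and $(X+u,Y-u)$ be separations of $H$, where $u\in Y$. If $X$ is sequential, then so is $X+u$. Suppose that $X+u$ is sequential. If $|Y|\le3$, then $Y$ is sequential. Otherwise, for each initial segment $F$ of a suitable ordering of $X+u$, the set $F-u=F\cap X$ is thin in $H$ by uncrossing, and so $X$ is sequential. The same argument applies to $Y-u$ and $Y$. Thus $H$ is sequentially $3$-rank-connected.
\end{proof}

The proof uses all three ways of removing a vertex, so it does not apply to pivot-minors, where only two are available. We do not know whether Theorem~\ref{thm:main} has an analog for pivot-minors.

\end{document}
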